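\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Bh}{\widehat{\mathbb{B}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TLJ}{\mathcal{TLJ}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\PF}{PF}

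\title{Minimal Complexes and Dynamics\\ in Rank Two Generalised Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heng proved a categorical Nielsen--Thurston classification for the rank two generalised braid groups. An algorithm sorts braids into periodic, reducible and pseudo-Anosov ones, mass growth separates the three types, and the mass growth of a pseudo-Anosov braid is read off from a $2\times2$ matrix. We give a short proof of this theorem, for all these groups and all values of the mass parameter. Up to bounded factors, mass is a weighted count of the summands of a minimal complex. Once the diagram involution is adjoined to the group, each non-periodic braid is conjugate to a word along which, for degree reasons, no summand can cancel. The count is then a product of explicit matrices. The proof needs no automaton and no knowledge of the semistable objects.
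\end{abstract}

\section*{Introduction}
This paper concerns the action of the generalised braid group $\B=\B(I_2(n))$ on the homotopy category $\cK$ of projective modules over a zigzag algebra. Heng constructed this action in his thesis \cite{Hen}, extending work of Khovanov and Seidel \cite{KS}. The main theorem of the thesis says that the mass growth $h_t(\beta)$ of a braid $\beta$, a function of a real parameter $t$, is computable and detects whether $\beta$ is periodic, reducible or pseudo-Anosov. Our aim is a simpler proof.

\subsection*{Categorical dynamics of braids}
Entropy and mass growth of exact functors originate in \cite{DHKK} and were compared by Ikeda \cite{Ike}. The results nearest to ours are the following.
\begin{enumerate}
\item Heng's proof is the only one we know of that covers all $n$ and $t$. It identifies semistable objects, builds one family of mass automata (in the sense of \cite{BDL}) for odd $n$ and another for even $n$, and verifies them through phase estimates and the theory of rectifiable filtrations. Reducible braids need a separate computation.
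\item For the $A_2$ Calabi--Yau categories of odd dimension, Fan, Filip, Haiden, Katzarkov and Liu \cite{FFHKL} find the mass growth at $t=0$ of positive words in $\sigma_1$ and $\sigma_2^{-1}$ by counting simple factors. Fan, Fu and Ouchi \cite{FFO} prove a trichotomy for the three strand braid group in dimension three. Bae, Choa, Jeong, Karabas and Lee \cite{BCJKL} compute the entropy of Penner-type words on tree plumbings as the logarithm of a spectral radius.
\item Bapat, Becker and Licata \cite{BBL} relate the $2$-Calabi--Yau category of type $A_2$ to the $q$-rationals of \cite{MGO}. For $n=3$, our matrices $A_1(t)$ and $A_2(t)$ are the standard generators in the theory of $q$-rationals, at $q=e^{-t}$.
\item In all finite types, Heng, Licata and Yacobi \cite{HLY} characterise the periodic elements by fixed points in a space of stability conditions.
\end{enumerate}

\subsection*{Towards a classification without automata}
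We owe the idea of counting along words that admit no cancellation to the works in (2). What we add is a list of letters that reaches every non-periodic braid for every $n$, together with a single reason why nothing cancels.

Let $\iota$ be the involution of the Coxeter graph, and put $r=\sigma_1\iota$. Then $z=r^n$ is central. Cyclically reducing a word in $r$ and $\iota$ conjugates any non-periodic braid to a power of $z$ times a product of the letters
\[
L_j=r^j\iota,\qquad 1\le j\le n-1.
\]
Next, give a summand $P_i\otimes\Pi_a\sh{k}[\ell]$ of a complex the \emph{height} $2\ell-k+i$. Two summands can cancel only if their heights differ by two. The proof rests on one observation:
\begin{center}
\fbox{The letter $L_j$ raises every height by exactly $j-1$.}
\end{center}
So if we start from $P_1$ or $P_2$ and apply letters, all summands have the same height at each stage, and counting them is matrix multiplication.

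The two ingredients have classical sources. The group $\B$ modulo its centre is a free product of cyclic groups (see \cite[\S3]{HR}), and for $n=3$ our normal form is essentially that of Murasugi \cite{Mur}. Height is a form of the grading of a zigzag algebra by an orientation of its graph, used by Licata and Queffelec \cite{LQ}.

\subsection*{The main result}
\begin{theorem*}[Heng; see Proposition \ref{prop:growth} and Theorem \ref{thm:main}]
Let $n\ge3$. There is an algorithm which, given $\beta\in\B(I_2(n))$, finds the type of $\beta$ and computes its mass growth $h_t(\beta)$ for all $t\in\R$. Mass growth equals level entropy, and:
\begin{enumerate}[(i)]
\item $\beta$ is periodic exactly when $h_0(\beta)=0$ and $t\mapsto h_t(\beta)$ is linear;
\item $\beta$ is reducible exactly when $h_0(\beta)=0$ and $t\mapsto h_t(\beta)$ is piecewise linear but not linear;
\item $\beta$ is pseudo-Anosov exactly when $h_0(\beta)>0$. In this case the algorithm returns a $2\times2$ matrix $A(t)$ with positive entries such that $h_t(\beta)=\log\PF(A(t))$ for all $t$. The entries of $A(0)$ lie in $\Z[2\cos(\pi/n)]$, and $h_0(\beta)\ge\log(1+\sqrt2)$.
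\end{enumerate}
\end{theorem*}
In \cite{Hen} the lower bound is $\log2$, and the matrix comes from a closed path in an automaton. Here it is a product of $n-1$ fixed matrices, in the order dictated by the normal form, times a scalar.

From the thesis we take only the objects that the theorem is about: the category, the action on it, and the stability condition. Every further property of them that we need is proved below.

\subsection*{Outline of the paper}
Section \ref{sec:background} gives the definitions. Section \ref{sec:count} reduces mass growth to counting summands. Section \ref{sec:class} carries out the count, proves the theorem and treats two examples. An afterword compares our matrices with mass automata and with the Burau representation.

\subsection*{Notation and conventions}
The integer $n\ge3$ is fixed, and categories are $\C$-linear. Internal and cohomological shifts are written $\sh1$ and $[1]$. For a square matrix $A$ with non-negative entries, $\|A\|$ is the sum of its entries, and $\PF(A)=\lim_N\|A^N\|^{1/N}$ is its spectral radius, that is, its Perron--Frobenius eigenvalue. Inequalities between matrices or vectors are entrywise.

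\section{Background}\label{sec:background}
This section recalls the setting of \cite{Hen}.

\subsection{Rank two generalised braid groups}
The group $\B$ has generators $\sigma_1,\sigma_2$ and the relation $\sigma_1\sigma_2\sigma_1\cdots=\sigma_2\sigma_1\sigma_2\cdots$, with $n$ letters on each side. Write $\epsilon\colon\B\to\Z$ for the exponent sum, and put $\gamma=\sigma_2\sigma_1$. By \cite{BS,Del}, the centre of $\B$ is generated by $\chi$, where $\chi=\gamma^n$ for odd $n$ and $\chi=\gamma^{n/2}$ for even $n$.

\begin{definition}
A braid is \emph{periodic} if it has a central positive power. It is \emph{reducible} if it is conjugate in $\B$ to some $\sigma_i^k\chi^\ell$ with $k\neq0$. All other braids are \emph{pseudo-Anosov}.
\end{definition}

\subsection{The zigzag algebra and the categorical action}
The Temperley--Lieb--Jones fusion category $\TLJ_n$ has simple objects $\Pi_0,\dots,\Pi_{n-2}$, with unit $\Pi_0$. Setting $\Pi_{-1}=\Pi_{n-1}=0$, we have
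\[
\Pi_1\otimes\Pi_a\cong\Pi_{a-1}\oplus\Pi_{a+1}\quad(0\le a\le n-2),\qquad \Pi_{n-2}\otimes\Pi_{n-2}\cong\Pi_0 .
\]
Perron--Frobenius dimension is additive and multiplicative, and its value on $\Pi_a$ is
\[
d_a=\frac{\sin((a+1)\pi/n)}{\sin(\pi/n)}\in\Z[2\cos(\pi/n)].
\]
Thus $d_{-1}=d_{n-1}=0$ and $d_0=d_{n-2}=1$. For $0\le a\le n-2$ we have $d_a\ge1$ and $d_a^2-d_{a-1}d_{a+1}=1$.

The zigzag algebra is the graded algebra object $\I=\bigoplus_{i,j\in\{1,2\}}{}_iP_j$ in $\TLJ_n$, where
\[
{}_iP_i=e_i\oplus X_i=\Pi_0\oplus\Pi_0\sh2,\qquad {}_iP_j=\Pi_1\sh1\quad(i\ne j).
\]
Its summands multiply like paths from $i$ to $j$. The $e_i$ are the vertex idempotents, the product ${}_iP_j\otimes{}_jP_i\to X_i$ for $i\neq j$ is the evaluation map of $\Pi_1$, and all other products of summands of positive degree vanish. Put $P_j={}_1P_j\oplus{}_2P_j$ and ${}_iP={}_iP_1\oplus{}_iP_2$, so that ${}_iP\otimes_\I P_j={}_iP_j$.

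The category $\cK$ is the bounded homotopy category of finite direct sums of the left modules $P_i\otimes\Pi_a\sh k$, with module maps of degree zero. The group $\B$ acts weakly on $\cK$ by
\[
\sigma_i(X)=\cone(P_i\otimes{}_iP\otimes_\I X\longrightarrow X),
\]
the map being multiplication. These functors are exact autoequivalences, and they commute with $\sh1$ and $-\otimes\Pi_a$. Multiplication is the identity on $P_i\otimes e_i$, so
\begin{equation}\label{eq:twist}
\sigma_1(P_1)\cong P_1\sh2[1],\qquad \sigma_1(P_2)=\cone(P_1\otimes\Pi_1\sh1\to P_2).
\end{equation}

\subsection{Mass growth and level entropy}
We call a one-term complex $P_i\otimes\Pi_a\sh k[\ell]$, with $0\le a\le n-2$, a \emph{cell}. It has \emph{colour} $i$ and \emph{level} $\ell-k$. Decomposing the terms of a complex gives its multiset of cells.

The \emph{linear heart} $\cH\subset\cK$ consists of the objects isomorphic to complexes whose cells all have level $0$. The \emph{root stability condition} $\tau_R$ is the Bridgeland stability condition with heart $\cH$, taken to have phases in $[0,1)$, and central charge
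\[
Z(P_1\otimes\Pi_a\sh k[k])=d_a,\qquad Z(P_2\otimes\Pi_a\sh k[k])=d_a\zeta,\qquad \zeta=e^{\pi\sqrt{-1}(1-1/n)}.
\]
If $X$ has Harder--Narasimhan (HN) factors $E_\nu$ of phases $\phi_\nu$, its \emph{mass} is $m_t(X)=\sum_\nu|Z(E_\nu)|e^{\phi_\nu t}$.

The \emph{level complexity} $\delta_t(G,X)$ is the infimum of $\sum_\nu e^{(\ell_\nu-k_\nu)t}$ over all ways of building some object $X\oplus X'$ as an iterated extension of finitely many objects $G\sh{k_\nu}[\ell_\nu]$. Fix any $G$ such that $\delta_t(G,X)$ is finite for all $X$, for instance $\bigoplus_{i,a}P_i\otimes\Pi_a$.

\begin{definition}
The \emph{mass growth} and the \emph{level entropy} of an autoequivalence $F$ are
\[
h_t(F)=\sup_{X\ne0}\,\limsup_{N\to\infty}\frac1N\log m_t(F^NX),\qquad
h^{\mathrm{lev}}_t(F)=\lim_{N\to\infty}\frac1N\log\delta_t(G,F^NG).
\]
\end{definition}

\section{Minimal complexes and mass growth}\label{sec:count}
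Here we show that both invariants measure the growth of a weighted number of cells. In this section $t\in\R$ is fixed, and $F,F'$ are exact autoequivalences of $\cK$ that commute with $\sh1$ and with each $-\otimes\Pi_a$.

\subsection{Cells and substitution}
\begin{lemma}\label{lem:hom}
If $f\colon P_i\otimes\Pi_a\sh k\to P_j\otimes\Pi_b\sh{k'}$ is a non-zero module map, then $k'\le k$. If $k'=k$, then $(i,a)=(j,b)$ and $f$ is a scalar.
\end{lemma}
\begin{proof}
The source is generated by $e_i\otimes\Pi_a\sh k$, so $f$ is determined by its restriction $\Pi_a\sh k\to{}_iP_j\otimes\Pi_b\sh{k'}$. The object ${}_iP_j$ lives in non-negative degrees. Its degree zero part is $\Pi_0$ if $i=j$, and is zero otherwise. Now apply Schur's lemma.
\end{proof}

A component of a differential that preserves $k$ is therefore either zero or a scalar joining a cell $E[1]$ to a cell $E$. Call a complex \emph{minimal} if all such components vanish. Gaussian elimination \cite[Lemma 4.2]{BN} says that deleting the source and target of an invertible component, and adjusting the remaining differential, gives a homotopy equivalent complex. So any complex becomes minimal after cancelling some pairs $E[1],E$.

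Homotopy equivalent minimal complexes have the same cells. Indeed, by Lemma \ref{lem:hom}, discarding the components that lower $k$ is an additive functor to vector spaces graded by the triples $(i,a,k)$, and it sends minimal complexes to complexes with zero differential. We can thus define the \emph{cells of an object} of $\cK$ to be those of its minimal complex. They occur among the cells of every complex representing the object.

The functor $-\otimes\Pi_a$ preserves minimality, and it turns a cell into a sum of cells with the same $i$, $k$ and $\ell$.

\begin{lemma}[Substitution]\label{lem:sub}
For any complex $C$, the object $F(C)$ is represented by a complex whose cells are obtained by replacing each cell $P_i\otimes\Pi_a\sh k[\ell]$ of $C$ with the cells of $F(P_i)\otimes\Pi_a\sh k[\ell]$.
\end{lemma}
\begin{proof}
This is clear if $C$ has at most one cell. Otherwise let $E$ be a cell in the top cohomological degree. It is a subcomplex, and $C$ is the cone of a map $(C/E)[-1]\to E$. So $F(C)$ is the cone of a map $F(C/E)[-1]\to F(E)$. Represent this by a chain map between the complexes given by induction. Its cone has the required cells.
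\end{proof}

\subsection{Computing mass growth from weights}
\begin{definition}
The \emph{weight} of the cell $P_i\otimes\Pi_a\sh k[\ell]$ is $d_ae^{(\ell-k)t}$. For $X\in\cK$, let $w_i(X)$ be the total weight of its cells of colour $i$, and let $w(X)=w_1(X)+w_2(X)$. The \emph{weight matrix} $M_t(F)$ is the $2\times2$ matrix with $(i,j)$ entry $w_i(FP_j)$.
\end{definition}

The function $w$ is additive on direct sums. It is subadditive on extensions, since cancellation only removes cells from a cone. Tensoring with $\Pi_a$ multiplies each $w_i$ by $d_a$. Hence Lemma \ref{lem:sub}, applied to the minimal complex of $X$, gives
\begin{equation}\label{eq:sub}
\begin{bmatrix}w_1(FX)\\ w_2(FX)\end{bmatrix}\le M_t(F)\begin{bmatrix}w_1(X)\\ w_2(X)\end{bmatrix},
\end{equation}
with equality if the substituted complex is minimal.

The next proposition is a version of Ikeda's comparison of mass growth and entropy \cite{Ike}. Minimal complexes allow a direct proof.

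\begin{proposition}\label{prop:growth}
We have
\[
h_t(F)=h_t^{\mathrm{lev}}(F)=\lim_{N\to\infty}\frac1N\log\|M_t(F^N)\|.
\]
Moreover $h_t(F'FF'^{-1})=h_t(F)$, and $h_t(F^p)=p\,h_t(F)$ for $p\ge1$.
\end{proposition}
\begin{proof}
By \eqref{eq:sub}, $\|M_t(FF')\|\le\|M_t(F)\|\,\|M_t(F')\|$. So the limit exists by Fekete's lemma, and it has the two properties in the last sentence. Put $P=P_1\oplus P_2$. Then
\begin{equation}\label{eq:norm}
w(F^NX)\le\|M_t(F^N)\|\,w(X),\qquad w(F^NP)=\|M_t(F^N)\|.
\end{equation}

\emph{Mass growth.} By \eqref{eq:norm}, it is enough to bound $m_t/w$ above and below by positive constants. Let $\lambda\colon\C\to\R$ be the $\R$-linear form with $\lambda(1)=\lambda(\zeta)=1$, and let $\kappa$ be its operator norm. For $E\in\cH$ we have $Z(E)=w_1(E)+w_2(E)\zeta$, so $w(E)=\lambda(Z(E))$. Hence $w$ is additive on exact sequences in $\cH$, and $|Z(E)|\le w(E)\le\kappa|Z(E)|$. Summing over the HN factors of $E$ gives
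\begin{equation}\label{eq:mass}
\kappa^{-1}e^{-|t|}\,w(E)\le m_t(E)\le e^{|t|}\,w(E).
\end{equation}
The shift $[1]$ multiplies both $w$ and $m_t$ by $e^t$, so \eqref{eq:mass} holds on each $\cH[p]$.

Now let $C$ be any minimal complex. A non-zero component of its differential lowers $\ell$ by one and $k$ by at least one, so it does not lower the level. The cells of level at least $p$ therefore form a subcomplex. The successive quotients $C_p$ are minimal and lie in $\cH[p]$. Refining this filtration by the HN filtrations of the $C_p$ gives the HN filtration of $C$. Thus $m_t(C)=\sum_pm_t(C_p)$ and $w(C)=\sum_pw(C_p)$, and \eqref{eq:mass} holds for $C$.

\emph{Level entropy.} Put $c=\max_{i,a}\delta_t(G,P_i\otimes\Pi_a)$. For all $X$ and $N\ge0$,
\[
\delta_t(G,X)\le c\,w(X),\qquad w(F^NX)\le\delta_t(G,X)\,w(F^NG).
\]
For the first inequality, build $X$ from its cells, build each cell from $G$ up to a complementary summand, and use $d_a\ge1$. For the second, apply $F^N$ to an iterated extension that builds $X\oplus X'$, and use subadditivity of $w$.

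Taking $N=0$ shows that $\delta_t(G,-)$ and $w$ agree up to constant factors. Taking $X=P$ and using \eqref{eq:norm} shows that $w(F^NG)$ and $\|M_t(F^N)\|$ agree up to factors independent of $N$. So $\delta_t(G,F^NG)$ and $\|M_t(F^N)\|$ have the same growth rate.
\end{proof}

\section{Heights, normal forms and the classification theorem}\label{sec:class}
We first enlarge the group. We then find elements on which $M_t$ is multiplicative, and show that they account for all non-periodic braids.

\subsection{Adjoining the diagram involution}
Let $\Bh=\B\rtimes\{1,\iota\}$, where $\iota^2=1$ and $\iota\sigma_1\iota=\sigma_2$. Exchanging the indices $1$ and $2$ is an automorphism of the algebra $\I$. Twisting modules by it is an exact involution of $\cK$ that commutes with $\sh1$ and $-\otimes\Pi_a$, exchanges $P_1$ and $P_2$, and conjugates $\sigma_1$ to $\sigma_2$. So the weak action extends to $\Bh$, and Section \ref{sec:count} applies to all its elements. Define
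\[
r=\sigma_1\iota,\qquad z=r^n,\qquad L_j=r^j\iota\quad(1\le j\le n-1).
\]
We have $z=(\sigma_1\sigma_2\cdots)\iota^n$ and $\iota z\iota=(\sigma_2\sigma_1\cdots)\iota^n$, with $n$ letters in each bracket. By the braid relation, $z$ commutes with $\iota$. It also commutes with $r$, so it is central in $\Bh$. Further $(\iota r\iota)^2=\gamma$. Hence $z=\chi$ for even $n$, while $z\notin\B$ and $z^2=\chi$ for odd $n$. In both cases the powers of $z$ that lie in $\B$ are exactly the powers of $\chi$. Finally,
\begin{equation}\label{eq:letters}
\sigma_1=r\iota=L_1,\qquad \sigma_2=\iota r,\qquad \sigma_1^{-1}=z^{-1}\iota r^{n-1},\qquad \sigma_2^{-1}=z^{-1}r^{n-1}\iota=z^{-1}L_{n-1}.
\end{equation}

Only one family of complexes has to be computed. These complexes are found in \cite[\S2.2.2]{Hen} by a diagrammatic calculation of the differentials. We need only their cells, which indecomposability determines.

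\begin{lemma}\label{lem:rot}
For $0\le j\le n-1$, the cells of $r^jP_1$ are
\[
P_1\otimes\Pi_j\sh j[j]\qquad\text{and}\qquad P_2\otimes\Pi_{j-1}\sh{j-1}[j-1],
\]
where a zero object is omitted.
\end{lemma}
\begin{proof}
By \eqref{eq:twist}, $rP_2\cong P_1\sh2[1]$, and $rP_1$ has the cells $P_1\otimes\Pi_1\sh1[1]$ and $P_2$. So the claim holds for $j=0,1$. Assume it for some $j$ with $1\le j\le n-2$. By Lemma \ref{lem:sub} and the fusion rule, $r^{j+1}P_1$ is represented by a complex $C$ with cells
\[
P_1\otimes\Pi_{j+1}\sh{j+1}[j+1],\qquad P_2\otimes\Pi_j\sh j[j],\qquad E[1],\qquad E,
\]
where $E=P_1\otimes\Pi_{j-1}\sh{j+1}[j]$. No component of the differential leaves $E$, as it lies in the top cohomological degree. By Lemma \ref{lem:hom}, the only component that can enter $E$ is a scalar from $E[1]$.

If this scalar were zero, $C$ would be the direct sum of two non-zero minimal complexes, one of them $E$. This is impossible, because $r$ is an equivalence and so $\End_\cK(C)\cong\End_\cK(P_1)=\C$. Hence $E[1]$ and $E$ cancel, leaving a minimal complex with the stated cells.
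\end{proof}

\subsection{Homogeneous elements}
\begin{definition}
The \emph{height} of the cell $P_i\otimes\Pi_a\sh k[\ell]$ is $2\ell-k+i$. An element $F\in\Bh$ is \emph{homogeneous of degree $c$} if, for $i=1,2$, every cell of $FP_i$ has height $i+c$.
\end{definition}

\begin{lemma}[No cancellation]\label{lem:homog}
If $F$ and $F'$ are homogeneous, then so is $FF'$, and $M_t(FF')=M_t(F)M_t(F')$. In particular, $h_t(F)=\log\PF(M_t(F))$.
\end{lemma}
\begin{proof}
Let the degrees be $c$ and $c'$. Substitution for $F$ replaces a cell of height $\eta$ by cells of height $\eta+c$. Applied to the minimal complex of $F'P_i$, it gives a complex whose cells all have height $i+c+c'$. Two cells $E[1]$ and $E$ have different heights, so this complex is minimal. Thus $FF'$ is homogeneous, and \eqref{eq:sub} is an equality for $X=F'P_i$. It follows that $M_t(F^N)=M_t(F)^N$, and Proposition \ref{prop:growth} gives the last claim.
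\end{proof}

\begin{proposition}\label{prop:letters}
The elements $z^{\pm1}$ and $L_1,\dots,L_{n-1}$ are homogeneous, with
\[
M_t(z^{\pm1})=e^{\mp t}I,\qquad
M_t(L_j)=A_j(t):=\begin{bmatrix}d_{j-1}e^{-t}&d_j\\ d_{j-2}e^{-t}&d_{j-1}\end{bmatrix}.
\]
Consequently, for $m\in\Z$ and $s\ge0$,
\begin{equation}\label{eq:formula}
h_t(z^mL_{j_1}\cdots L_{j_s})=\log\PF\bigl(e^{-mt}A_{j_1}(t)\cdots A_{j_s}(t)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
We have $L_jP_1=r^jP_2\cong(r^{j-1}P_1)\sh2[1]$ and $L_jP_2=r^jP_1$. Lemma \ref{lem:rot} gives their cells:
\[
\begin{array}{c|c|c|c|c}
 &\text{colour }1&\text{colour }2&\text{level}&\text{height}\\ \hline
L_jP_1&P_1\otimes\Pi_{j-1}\sh{j+1}[j]&P_2\otimes\Pi_{j-2}\sh{j}[j-1]&-1&j\\
L_jP_2&P_1\otimes\Pi_j\sh j[j]&P_2\otimes\Pi_{j-1}\sh{j-1}[j-1]&0&j+1
\end{array}
\]
So $L_j$ is homogeneous of degree $j-1$, with the stated matrix.

Likewise $zP_2\cong(r^{n-1}P_1)\sh2[1]\cong P_2\otimes\Pi_{n-2}\sh n[n-1]$. Since $z$ commutes with $\iota$ and $\Pi_{n-2}\otimes\Pi_{n-2}\cong\Pi_0$, we get
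\[
z^{\pm1}P_i\cong P_i\otimes\Pi_{n-2}\sh{\pm n}[\pm(n-1)]\qquad(i=1,2).
\]
This cell has height $i\pm(n-2)$ and weight $e^{\mp t}$. Formula \eqref{eq:formula} now follows from Lemma \ref{lem:homog}.
\end{proof}

\subsection{The algorithm and the main theorem}
The input is a word in $\sigma_1^{\pm1},\sigma_2^{\pm1}$ representing $\beta\in\B$.
\begin{enumerate}
\item Use \eqref{eq:letters} to write $\beta=z^mW$, where $W$ is a positive word in $r$ and $\iota$.
\item While some cyclic rotation of $W$ contains $\iota\iota$ or $r^n$, pass to that rotation and delete the subword. Each time $r^n$ is deleted, increase $m$ by one.
\item If both letters remain, rotate $W$ so that it begins with $r$ and ends with $\iota$.
\end{enumerate}
Each deletion shortens $W$, so the algorithm stops. Its output $z^mW$ is conjugate to $\beta$ in $\Bh$, and the output word has exactly one of the following forms:
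\begin{itemize}
\item[(P)] $z^mr^j$ with $0\le j<n$, or $z^m\iota$;
\item[(R)] $z^mL_1^s$ or $z^mL_{n-1}^s$, with $s\ge1$;
\item[(A)] $z^mL_{j_1}\cdots L_{j_s}$, where some index differs from $1$ and some index differs from $n-1$.
\end{itemize}

\begin{theorem}\label{thm:main}
The three types of braid are mutually exclusive, and the output determines the type and the mass growth of $\beta$ as follows.
\begin{itemize}
\item[\textup{(P)}] $\beta$ is periodic, and $h_t(\beta)=-\epsilon(\beta)t/n$.
\item[\textup{(R)}] $\beta$ is reducible, and $h_t(\beta)=-mt+s\max(0,-t)$.
\item[\textup{(A)}] $\beta$ is pseudo-Anosov, and $h_t(\beta)=\log\PF(A(t))$, where $A(t)=e^{-mt}A_{j_1}(t)\cdots A_{j_s}(t)$. All entries of $A(t)$ are positive, $A(0)\in SL_2(\Z[2\cos(\pi/n)])$, and $h_0(\beta)\ge\log(1+\sqrt2)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:growth}, $h_t$ is invariant under conjugation in $\Bh$.

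\emph{Periodic braids.} In case (P), $\beta^{2n}$ is a power of $z$, so $\beta$ is periodic. Any periodic braid $\beta$ satisfies $\beta^p=z^u$ for some $p\ge1$ and $u\in\Z$. Comparing exponent sums, with $\epsilon(\iota)=0$, gives $p\,\epsilon(\beta)=nu$. So \eqref{eq:formula} yields $h_t(\beta)=-ut/p=-\epsilon(\beta)t/n$.

\emph{Reducible braids.} In case (R), \eqref{eq:letters} shows that the output equals $\sigma_i^kz^u$ with $k=\pm s$. It lies in the normal subgroup $\B$, so $z^u$ is a power of $\chi$. Conjugation by $\iota$ only changes the index $i$. Hence $\beta$ is conjugate within $\B$ to an element of this form, and is reducible. Conversely, every reducible braid is conjugate in $\Bh$ to a word of the form (R), because $\sigma_1$ and $\sigma_2$ are conjugate in $\Bh$.

The matrices $A_1(t)$ and $A_{n-1}(t)$ are triangular with diagonal $(e^{-t},1)$, so \eqref{eq:formula} gives the stated mass growth. This function vanishes at $0$ and is not linear. Thus no braid is both periodic and reducible, and braids of either type have $h_0=0$.

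\emph{Pseudo-Anosov braids.} In case (A), the formula for $h_t$ is \eqref{eq:formula}. Each $A_j(0)$ lies in $SL_2(\Z[2\cos(\pi/n)])$ and satisfies $A_j(0)\ge I$. So the product $A(0)=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ dominates each of its factors. A factor with $j\ne n-1$ gives $b\ge d_j\ge1$, and a factor with $j\ne1$ gives $c\ge d_{j-2}\ge1$. Hence $A(0)$ is positive. So is $A(t)$, since the positions of the zeros in $A_j(t)$ do not depend on $t$. Finally,
\[
a+d\ge2\sqrt{ad}=2\sqrt{1+bc}\ge2\sqrt2 ,
\]
so $\PF(A(0))\ge1+\sqrt2$. In particular $h_0(\beta)>0$, and $\beta$ is neither periodic nor reducible.
\end{proof}

The three cases are exhaustive, and the three behaviours of $h_t$ exclude one another. This gives the equivalences (i)--(iii) and completes the proof of the theorem in the introduction.

\subsection{Example: $n=5$}
Here $d_1=d_2=\varphi$, the golden ratio. The braid $\sigma_1^2\sigma_2^2=r\iota r\iota\,\iota r\iota r$ reduces cyclically to $r^2\iota r^2\iota=L_2^2$. It is pseudo-Anosov, with
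\[
h_t(\sigma_1^2\sigma_2^2)=2\log\PF\begin{bmatrix}\varphi e^{-t}&\varphi\\ e^{-t}&\varphi\end{bmatrix},\qquad h_0(\sigma_1^2\sigma_2^2)=2\log(\varphi+\sqrt\varphi).
\]
The square of this matrix is the mass matrix obtained for the same braid in \cite[\S4.4.4]{Hen}.

\subsection{Example: $n=4$}
Here
\[
A_1(0)=\begin{bmatrix}1&\sqrt2\\0&1\end{bmatrix},\qquad
A_2(0)=\begin{bmatrix}\sqrt2&1\\1&\sqrt2\end{bmatrix},\qquad
A_3(0)=\begin{bmatrix}1&0\\\sqrt2&1\end{bmatrix}.
\]
The braid $\sigma_2^2\sigma_1^3$ reduces to $L_2^2L_1$. Its matrix has trace $10$, so $h_0=\log(5+2\sqrt6)$, as in \cite[\S4.4.5]{Hen}. The braid $\sigma_2^{-2}\sigma_1\sigma_2$ reduces to $z^{-1}L_1L_3$. Its matrix has trace $4$, so it is pseudo-Anosov with $h_0=\log(2+\sqrt3)$. The same section of the thesis lists this braid as reducible, a slip that does not affect the theorem.

\section*{Afterword: weight matrices vs.\ mass and Burau matrices}
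Nothing in this afterword is needed for the proof.

The letters $L_j$ can be recognised in Heng's automata. The arrow labelled $\sigma_1$ that leaves the vertex $[\gamma^jP_1,\gamma^jP_2]$ records the effect of $\sigma_1\gamma^j=r^{2j+1}\iota$ on $P_1$ and $P_2$. This arrow is missing precisely when $n$ divides $2j+1$, which is when our algorithm would delete the whole power of $r$. The automata also keep track of the HN factors themselves, which matters for the compactifications in \cite{BDL}. We do not recover that information, because a growth rate depends on mass only up to bounded factors.

The absence of cancellation also makes $h_0$ visible in the Burau representation
\[
\rho(\sigma_1)=\begin{bmatrix}-q^2&-d_1q\\0&1\end{bmatrix},\qquad
\rho(\sigma_2)=\begin{bmatrix}1&0\\-d_1q&-q^2\end{bmatrix}.
\]
The following is an analogue, for every $n$, of the Gromov--Yomdin type equality proved in type $A_2$ in \cite{FFO}.

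\begin{proposition*}
For every $\beta\in\B$, the number $h_0(\beta)$ is the logarithm of the spectral radius of $\rho(\beta)$ at $q=\sqrt{-1}$.
\end{proposition*}
\begin{proof}
Let $\alpha_1,\alpha_2$ be the standard basis of $\C^2$. Assign to a complex the sum of $(-1)^\ell q^kd_a\alpha_i$ over its cells $P_i\otimes\Pi_a\sh k[\ell]$. Cancellation does not change this vector. By Lemma \ref{lem:sub} and \eqref{eq:twist}, $\Bh$ acts on these vectors through a representation extending $\rho$.

When $q^2=-1$, a cell of colour $i$ and height $\eta$ contributes $q^{i-\eta}d_a\alpha_i$. So a homogeneous element $F$ of degree $c$ acts by $q^{-c}DM_0(F)D^{-1}$, where $D=\mathrm{diag}(q,q^2)$. Lemma \ref{lem:homog} then proves the claim for $F$. In each of the cases (P), (R) and (A), the power $\beta^{2n}$ is conjugate to a homogeneous element, and the claim for $\beta$ follows.
\end{proof}

\end{document}
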